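# Chain completeness from countable quasi-coherence: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sterling and Ye's *Domains and classifying topoi* says that a non-trivial σ-frame satisfying countable quasi-coherence is chain complete in the sense of synthetic domain theory. We give a short, self-contained, constructive proof. The required extension is $\widehat g(x)=\bigvee_n g(x\wedge\bar n)$, and the same formula works for every down-closed subset of the final coalgebra that contains the numerals. The proof uses no normal forms, no Markov principle and no colimit description of the initial algebra. We also show that the last two, on which the original proof relies, can fail under the hypotheses of the theorem.

## 1. The theorem

As in [SY], we work constructively, with function extensionality and without choice.

A *σ-frame* is a poset with finite meets and countable joins, in which binary meets distribute over countable joins. Fix a σ-frame $I$. An *$I$-algebra* is a σ-frame $A$ with a homomorphism $I\to A$. Its *spectrum* $\operatorname{Spec}A$ is the set of $I$-algebra homomorphisms $A\to I$. The hypotheses are:

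- **(NT)** $0\neq 1$ in $I$.
- **(SQCC)** For every countably presented $I$-algebra $A$, the evaluation homomorphism $A\to I^{\operatorname{Spec}A}$ is bijective.

Write $[i]$ for the proposition $i=1$. The lifting functor is
$$LX=\sum_{i:I}X^{[i]}.$$
Let $\omega$ be its initial algebra and $\bar\omega$ its final coalgebra.

**Theorem** ([SY, Theorem 8.9]). *Assume (NT) and (SQCC). Then restriction along the canonical map $\omega\to\bar\omega$ is a bijection $I^{\bar\omega}\to I^{\omega}$.*

### Previous work

The only earlier derivation of this theorem that I know is the one in [SY]. It first shows that $I$ is a dominance, and takes explicit descriptions of $\bar\omega$ and $\omega$ from Hyland [H] and Jibladze [J]. It then has five steps.

1. A Nullstellensatz is used to derive a Markov principle.
2. This principle, the $\neg\neg$-stability of the propositions $[i]$, and a result of van Oosten and Simpson [OS] are used to present $\omega$ as the colimit of the simplices $\Delta^n$.
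3. Each $I^{\Delta^n}$ is computed from a cited normal form for lattice polynomials.
4. $I^{\bar\omega}$ is computed from a second, infinitary normal form.
5. The inverse limit of the algebras in step 3 is identified with the algebra in step 4.

Pugh and Sterling's higher Phoa principle [PS] gives another route to step 3. Xue [X] extends that principle to transfinite cases, but takes chain completeness of $I$ as an axiom. Niu and Sekiyama [NS] also postulate it.

### What is new

- Lemma 1 and Proposition 2 below replace all five steps, and prove a more general extension theorem.
- Steps 1 and 2 fail in a model of (NT) and (SQCC), as shown in Section 4. So the new proof also closes a gap in the original one.

The whole proof is in Section 2. It uses no result of [SY]. The only outside fact it uses is Lambek's lemma: the structure map of an initial algebra or a final coalgebra is invertible.

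Several ideas are borrowed. Quasi-coherence is due to Blechschmidt [B]. The equation in Lemma 1 is a form of the continuity axiom, or "Scott's principle", of earlier synthetic domain theory (see [R, OS]), where obtaining continuity from it by substitution is a familiar technique. Lemmas 3–5 reprove the background we need from [SY], [H] and [J].

## 2. The proof

Let
$$D=\{x\in I^{\mathbb N}\mid x_0\ge x_1\ge\cdots\},$$
with the pointwise order and pointwise meets. Its top element is $\infty=(1,1,\dots)$. The *numeral* $\bar n\in D$ consists of $n$ ones followed by zeros.

### 2.1. Unique extension

**Lemma 1.** *For every $f\colon D\to I$, the sequence $f(\bar n)$ is increasing and has join $f(\infty)$.*

*Proof.* $D$ is the spectrum of the $I$-algebra with generators $z_k$ and relations $z_{k+1}\le z_k$. By (SQCC), $I^D$ is therefore generated as an $I$-algebra by the coordinates $x\mapsto x_k$. So it suffices to show that the functions with the stated property form a subalgebra containing the coordinates.

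Constants have the property. So does each coordinate, whose sequence is $0,\dots,0,1,1,\dots$. The property is preserved by countable joins, because joins commute with joins. It is preserved by binary meets, because for increasing sequences $a_n$ and $b_n$,
$$\Big(\bigvee_m a_m\Big)\wedge\Big(\bigvee_n b_n\Big)=\bigvee_m\bigvee_n(a_m\wedge b_n)=\bigvee_n(a_n\wedge b_n).\qquad\square$$

**Proposition 2.** *Let $X\subseteq D$ be down-closed and contain the numerals. Then every $g\colon X\to I$ has a unique extension to $D$, namely*
$$\widehat g(x)=\bigvee_n g(x\wedge\bar n).$$

*Proof.* The formula makes sense because $x\wedge\bar n\le\bar n\in X$.

If $x\in X$, the function $y\mapsto g(x\wedge y)$ is defined on all of $D$. Lemma 1 for this function says that $g(x)=\widehat g(x)$. So $\widehat g$ extends $g$.

If $f$ is any extension and $x\in D$, Lemma 1 for $y\mapsto f(x\wedge y)$ says that $f(x)=\bigvee_n f(x\wedge\bar n)=\widehat g(x)$. $\square$

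### 2.2. Identifying $\omega\to\bar\omega$

It remains to check that $\omega\to\bar\omega$ is an inclusion $X\subseteq D$ of this kind.

**Lemma 3.** *For $i\in I$ and $q\colon[i]\to I$, there is a unique element $\Sigma_i q\le i$ that equals $q(p)$ for all $p:[i]$. It is monotone in $q$.*

*Proof.* Make ${\downarrow}i=\{a\mid a\le i\}$ an $I$-algebra by the surjection $a\mapsto a\wedge i$. A homomorphism $h$ out of $I$ with $h(i)=1$ satisfies $h(a)=h(a\wedge i)$, so it factors uniquely through this surjection. Thus ${\downarrow}i$ is presented by the single relation $i=1$, and its spectrum is $[i]$.

By (SQCC), the homomorphism ${\downarrow}i\to I^{[i]}$ sending $a$ to the constant function $a$ is an isomorphism. Let $\Sigma_i$ be its inverse. $\square$

Write $x^+=(x_1,x_2,\dots)$, and define $\delta\colon D\to LD$ by $\delta(x)=(x_0,\ p\mapsto x^+)$.

**Lemma 4.** *$(D,\delta)$ is the final $L$-coalgebra.*

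*Proof.* Let $y\mapsto(h(y),t_y)$ be a coalgebra $Y\to LY$. A map $\varphi=(\varphi_n)_n\colon Y\to D$ is a coalgebra morphism exactly when $\varphi_0=h$ and $\varphi_{n+1}(y)=\varphi_n(t_y(p))$ for all $n$, $y$ and $p:[h(y)]$. Since $\varphi_{n+1}\le\varphi_0$, Lemma 3 turns these conditions into
$$\varphi_0(y)=h(y),\qquad \varphi_{n+1}(y)=\Sigma_{h(y)}(\varphi_n\circ t_y).$$
By recursion on $n$, these equations have exactly one solution $Y\to I^{\mathbb N}$. It lands in $D$: we have $\varphi_1\le\varphi_0$ by Lemma 3, and $\varphi_{n+1}\le\varphi_n$ follows by induction and monotonicity. $\square$

Let $\alpha\colon L\omega\to\omega$ be the initial algebra. The canonical map $c\colon\omega\to D$ is the algebra morphism to $(D,\delta^{-1})$, so
$$\delta\big(c(\alpha(i,u))\big)=(i,\ c\circ u).\tag{1}$$
An initial algebra has no proper subalgebra. So we may argue by induction: a property holds throughout $\omega$ if it holds of $\alpha(i,u)$ whenever it holds of all values of $u$.

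**Lemma 5.** *The map $c$ is injective. Its image is down-closed and contains the numerals.*

*Proof.* We show by induction on $w$ that, for all $w'$, $c(w)=c(w')$ implies $w=w'$. Write $w=\alpha(i,u)$ and $w'=\alpha(i',u')$. By (1), $i=i'$ and $c\circ u=c\circ u'$. The induction hypothesis gives $u=u'$.

Now identify $\omega$ with its image. By (1) and the induction principle, $\omega$ is the least subset $S\subseteq D$ satisfying the rule
$$(x_0=1\Rightarrow x^+\in S)\ \Longrightarrow\ x\in S.\tag{R}$$
By (NT), the premise holds vacuously for $x=\bar 0$. Since $\overline{n+1}^{\,+}=\bar n$, all numerals lie in $\omega$.

For down-closure, it suffices to show that $S=\{x\mid \forall y\le x.\ y\in\omega\}$ satisfies (R). Suppose $x$ satisfies the premise, and let $y\le x$ in $D$. If $y_0=1$, then $x_0=1$, so $y^+\le x^+\in S$ and hence $y^+\in\omega$. Rule (R) for $\omega$ now gives $y\in\omega$. Thus $x\in S$. $\square$

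**Proof of the Theorem.** By Lemmas 4 and 5, Proposition 2 applies to $\omega\subseteq D=\bar\omega$. $\blacksquare$

## 3. The other axioms

For completeness, we derive the other axioms of synthetic domain theory treated in [SY].

**Dominance.** If $[i]$ implies $[j]$, then both $i$ and $i\wedge j$ have the property that characterises $\Sigma_i(p\mapsto 1)$. Hence $i\le j$, and $i\mapsto[i]$ is an embedding. Its image contains the true proposition $[1]$ and, by (NT), the false proposition $[0]$. It is closed under dependent sums, because Lemma 3 gives
$$[\Sigma_i q]\iff\sum_{p:[i]}[q(p)].$$
The same argument shows that the propositions $i=0$ form a dominance. One uses the algebra ${\uparrow}i$ with structure map $a\mapsto a\vee i$, which is presented by the relation $i=0$.

**Phoa's principle.** Every $f\colon I\to I$ satisfies
$$f(0)\le f(1),\qquad f(i)=f(0)\vee(i\wedge f(1)).$$
Indeed, by (SQCC) for the free algebra on one generator, $I^I$ is generated by the identity. The property holds for the identity and for constants, and is preserved by countable joins. It is preserved by meets because, for $a\le b$ and $a'\le b'$,
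$$(a\vee(i\wedge b))\wedge(a'\vee(i\wedge b'))=(a\wedge a')\vee(i\wedge b\wedge b').$$

**The initial chain.** Put $D_n=\{x\in D\mid x_n=0\}$ and $E=\bigcup_nD_n$. For any $S\subseteq D$ we have
$$\delta^{-1}(LS)=\{x\mid x_0=1\Rightarrow x^+\in S\}.$$
For $S=\emptyset$ this is $D_0$, by (NT) and the embedding above. For $S=D_n$ it is $D_{n+1}$, by uniqueness in Lemma 3. So the chain $\emptyset\to L\emptyset\to L^2\emptyset\to\cdots$ is the chain $\emptyset\subseteq D_0\subseteq D_1\subseteq\cdots$, and its colimit is $E\subseteq\omega$.

The set $E$ is down-closed and contains the numerals, so Proposition 2 gives
$$I^{\bar\omega}\cong I^{E}\cong\varprojlim_n I^{L^n\emptyset}.$$
Thus $\bar\omega$ is the colimit of the initial chain as far as maps into $I$ are concerned. The same then holds for maps into any replete object, meaning an object orthogonal to every map to which $I$ is orthogonal.

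## 4. The initial algebra need not be inductive

This section is not needed for the Theorem. It explains why we do not reprove two intermediate claims of [SY], which are stated there under (NT) and (SQCC):

- *Markov's principle* [SY, Lemma 8.6]: every $x\in D$ with $x\ne\infty$ lies in $E$.
- *Inductivity* [SY, Proposition 8.7]: $\omega=E$.

The first implies the second, since $\{x\mid x\neq\infty\}$ satisfies (R).

The argument for the first runs as follows. If $x\ne\infty$, the algebra $I/(x_n=1)_n$ has empty spectrum, so it is trivial. One concludes that some $x_n$ is $0$.

This is correct if one works throughout with bounded distributive lattices. There the quotient is given by the congruence $\exists n.\ a\wedge x_n=b\wedge x_n$. But this relation need not respect countable joins, and the Theorem is about σ-frames.

**Proposition 6.** *There is a Grothendieck topos with a σ-frame $I$ satisfying (NT) and (SQCC) in which the inclusion $E\subseteq\omega$ is not an isomorphism. Both claims above fail in this topos.*

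*Proof.* We reason externally, in ZFC.

*The topos.* Let $\mathcal A$ be the category of countably presented σ-frames. It is essentially small and has pushouts, written $B\otimes_AC$. In $\mathcal A^{\mathrm{op}}$, cover $A$ by the countable, possibly empty, families of quotients $A\to{\downarrow}a_k$ with $\bigvee_k a_k=1$. These families are stable under pushout and composition, so they define a topology. Let $\mathcal E$ be its topos of sheaves. This is a model of the kind proposed in [SY, §10]; we verify the axioms directly.

The functor $I(A)=A$ is a sheaf, since a compatible family $b_k\le a_k$ has the unique amalgamation $\bigvee_kb_k$. Each representable $yC=\operatorname{Hom}(C,-)$ is an equaliser of powers of $I$, so it is a sheaf too.

In $\mathcal E$ and its slices, exponentiation by the natural numbers object is the countable power. So internal σ-frames are just sheaves of σ-frames, and $I$ is one. (NT) holds because the trivial σ-frame is covered by the empty family.

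*(SQCC).* Work over a stage $A$, and let $C=A[\mathbb N]/(s_n=t_n)_n$, where $A[\mathbb N]$ is the free $A$-algebra on countably many generators. For $A\to B$ put
$$\widetilde C(B)=B\otimes_AC=B[\mathbb N]/(s_n=t_n)_n .$$
In the slice over $yA$ we have $yB\times yC=y(B\otimes_AC)$. The Yoneda lemma therefore gives an isomorphism of $I$-algebras $\widetilde C\cong I^{yC}$. In particular, $\widetilde C$ is a sheaf.

At each stage $B$, $\widetilde C$ has the universal property of the displayed presentation, naturally in $B$. So it is the internal $I$-algebra with that presentation. The case with no relations shows that the internal free algebra $I[\mathbb N]$ has value $A[\mathbb N]$ at $A$. Hence every internal countable presentation at stage $A$ arises in this way.

The spectrum of $\widetilde C$ is the sheaf of solutions of the relations, which is $yC$. Evaluation and the Yoneda isomorphism are both homomorphisms $\widetilde C\to I^{yC}$ that send the generators to the coordinates. So they agree, and (SQCC) holds.

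*An element of $\omega$ outside $E$.* Let $A$ be the powerset of $\mathbb N$ with a new top element $\top$ added. It is presented by the generators $\{k\}$ and the relations $\{k\}\wedge\{l\}=0$ for $k\ne l$. Indeed, pairwise disjoint elements $b_k$ of any σ-frame determine the unique homomorphism $T\mapsto\bigvee_{k\in T}b_k$, $\top\mapsto1$. So $A\in\mathcal A$. Define $u\in D(A)$ by
$$u_n=\{k\in\mathbb N\mid k\ge n\}.$$

The stage ${\downarrow}u_0$ is covered by the stages ${\downarrow}\{k\}$, and on ${\downarrow}\{k\}$ the sequence $u^+$ restricts to the numeral $\bar k$. Since $\omega$ is a subsheaf of $D$ containing the numerals, $u^+$ lies in $\omega$ at stage ${\downarrow}u_0$. Every homomorphism $A\to B$ sending $u_0$ to $1$ factors through ${\downarrow}u_0$. So $A$ forces $u_0=1\Rightarrow u^+\in\omega$, and (R) gives $u\in\omega(A)$.

On the other hand, a join of subsets of $\mathbb N$ is never $\top$, so every cover of $A$ contains the identity. Hence $E(A)=\bigcup_nD_n(A)$. No $u_n$ is empty, so $u\notin E(A)$. $\square$
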